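# Strongly regular Cayley graphs on abelian non-$p$-groups: full intervals of parameters and a converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Momihara constructed strongly regular Cayley graphs of Latin square and negative Latin square type on abelian groups that are not $p$-groups. His Latin square parameters come in runs of three consecutive values. We enlarge each run to $u_0+2$ values, where $u_0^2$ is the order of the smallest Sylow subgroup. For orders prime to $6$ these intervals are maximal.

We also prove a general converse. Every primitive strongly regular Cayley graph on an abelian group of odd order with at least three prime divisors is of Latin square or negative Latin square type. If the order is also prime to $3$, its parameters lie in an explicit list. Together, the two results determine all possible parameters for a large class of orders.

## 1. Results

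All groups are finite and abelian. We write

$$L_c(u)=(u^2,\;c(u-1),\;u+c^2-3c,\;c^2-c),$$
$$NL_c(u)=(u^2,\;c(u+1),\;-u+c^2+3c,\;c^2+c).$$

A set $D\subseteq G\setminus\{0\}$ has *type* $L_c(u)$ or $NL_c(u)$ if $\mathrm{Cay}(G,D)$ is strongly regular with these parameters. We allow the edgeless and complete graphs as the extreme cases. A strongly regular graph is *primitive* if it and its complement are connected. Equivalently, neither restricted eigenvalue is $0$ or $-1$.

For $u>1$ and a prime $p\mid u$, let $u_p$ be the largest power of $p$ dividing $u$. Put

$$u_0=\min_{p\mid u}u_p,\qquad g=g(u)=\gcd_{p\mid u}\frac{u_p-1}{p-1}.$$

Let $E(u)$ be the group of order $u^2$ whose Sylow subgroups are elementary abelian.

### Previous results

* Products of spreads give $u_0+1$ subgroups of order $u$ in $E(u)$ that pairwise meet trivially. Hence $L_c(u)$ occurs for $c\le u_0+1$, as do the complementary parameters (see Ma [4]).
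* Polhill [7] constructed Paley type sets in groups of orders $v^4$ and $9v^4$ for every odd $v>1$. These have type $L_{(u+1)/2}(u)=NL_{(u-1)/2}(u)$. Wang [10] proved that no other non-prime-power orders occur.
* Let $u=q_1^2\cdots q_s^2$, where the $q_i$ are prime powers with $2m\mid q_i+1$. Momihara [5] constructed in $E(u)$ the types $NL_c(u)$ with $c=i(u-1)/m$, and the types $L_c(u)$ with
$$c=i(u-1)/m+j,\qquad 0<i<m,\quad j\in\{0,1,2\}.\tag{1}$$
* Wang [9] obtained general restrictions on $c$ for non-$p$-groups. They are inequalities, effective when $u$ has two coprime factors of very different sizes.

To my knowledge, [5] and [9] are the strongest previous general results for odd non-prime-power orders.

### New results

Call $m\ge2$ *admissible* for $u$ if every $u_p$ has the form $q^{2k}$, where $q$ is an odd prime power and either $2m\mid q+1$ or $m=2$. Momihara's hypothesis implies admissibility, because the powers of $p$ that are $\equiv-1\pmod{2m}$ are all powers of the least such power. Also, $m=2$ is admissible for every odd square $u$.

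**Theorem A.** *Let $m$ be admissible for $u$. The nonzero elements of $E(u)$ can be partitioned into $u_0+1$ sets of type $L_1(u)$ and $m$ sets of type $L_{(u-u_0)/m}(u)$, in such a way that every union of parts is of Latin square type. In particular, $E(u)$ contains a set of type $L_c(u)$ whenever*

$$c=i\,\frac{u-u_0}{m}+d,\qquad 0\le i\le m,\quad 0\le d\le u_0+1.$$

The values (1) are the three cases $d=i(u_0-1)/m+j$. For example, take $\mathbb Z_5^4\times\mathbb Z_{11}^4$ and $m=3$. Then (1) gives $c\in[1008,1010]\cup[2016,2018]$, while Theorem A gives every $c\in[1000,1026]\cup[2000,2026]$.

The converse makes no assumption on the structure of the Sylow subgroups.

**Theorem B.** *Let $\Gamma$ be a primitive strongly regular Cayley graph on an abelian group $G$ whose order is odd and not a prime power.*

1. *If $|G|$ has at least three prime divisors, then $|G|=u^2$ is a square and $\Gamma$ has type $L_c(u)$ or $NL_c(u)$.*
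2. *If $\Gamma$ has type $L_c(u)$ and $3\nmid u$, then there are integers $i,d$ with*
$$c=i\,\frac{u-u_0}{g}+d,\qquad 0\le i\le g,\quad 0\le d\le u_0+1.\tag{2}$$
3. *Suppose $\Gamma$ has type $NL_c(u)$ and $3\nmid u$. If $u$ has at least three prime divisors, or $u=p^2q^2$ with $p,q$ prime, then $c$ is a multiple of $(u-1)/g$.*

**Corollary C.** *Let $u>1$ be prime to $6$ and not a prime power.*

1. *Each interval in Theorem A is maximal: the integers adjacent to it do not occur in any abelian group of order $u^2$.*
2. *If $g\le2$, then $L_c(u)$ occurs in some abelian group if and only if (2) holds. If moreover $u$ has at least three prime divisors, every primitive strongly regular Cayley graph on an abelian group of order $u^2$ has one of these parameter sets.*
3. *Let $u=p_1^2\cdots p_s^2$ with distinct primes $p_i$, and let $m\ge3$ be an odd divisor of $u-1$. Then $NL_{(u-1)/m}(u)$ occurs in an abelian group if and only if $2m\mid p_i+1$ for all $i$. So Momihara's hypothesis is necessary in this case.*

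The condition $g\le2$ is common. We have $g(u)=1$ whenever some prime divides $u$ exactly once. For odd $v$, we have $g(v^2)=2$ whenever two primes $p,q$ with $\gcd(p+1,q+1)=2$ each divide $v$ exactly once. For example, $L_c(5^2 7^2)$ occurs in an abelian group exactly when

$$c\in[0,26]\cup[600,626]\cup[1200,1226].$$

We also answer a question of Wang [9] in Section 5.

## 2. Notation

For $F\colon G\to\mathbb C$ put $\widehat F(\chi)=\sum_zF(z)\chi(z)$. We write $0$ for the identity of both $G$ and $\widehat G$, and $\delta$ for its indicator function. Numbers also denote constant functions. Thus $\widehat1=|G|\delta$, $\widehat\delta=1$, and $\widehat{1_U}=|U|1_{U^\perp}$ for a subgroup $U$.

The eigenvalues of $\mathrm{Cay}(G,D)$ are the values of $\widehat{1_D}$. Hence, for $|G|=u^2$, a set $D\subseteq G\setminus\{0\}$ has type $L_c(u)$, respectively $NL_c(u)$, if and only if

$$\widehat{1_D}=u1_{D^*}+c(u\delta-1),\quad\text{respectively}\quad\widehat{1_D}=-u1_{D^*}+c(u\delta+1),\tag{3}$$

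for some $D^*\subseteq\widehat G\setminus\{0\}$. The symmetry $D=-D$ is automatic, since the transform is real. If $U$ is a subgroup of order $u$, then $U\setminus\{0\}$ has type $L_1(u)$, with dual set $U^\perp\setminus\{0\}$.

## 3. Proof of Theorem A

We first write the product construction of Turyn [8] and Momihara [5] as a trace of $2\times2$ matrices. We then add a correction term that makes this trace vanish on $u_0+1$ subgroups.

In this section $\zeta$ ranges over the $m$th roots of unity other than $1$. A quantity depending on $\zeta$ is a *monomial* if it equals $\zeta^t$ with $t\in\mathbb Z_m$ independent of $\zeta$.

### 3.1. One Sylow subgroup

Let $K$ be a Sylow subgroup of $E(u)$, of order $n^2$. Admissibility gives $n\equiv1\pmod{2m}$. A *spread* of $K$ is a family of $n+1$ subgroups of order $n$ that pairwise meet trivially.

**Lemma 1** ([1], [2]). *There is a spread $\{L_{e,k}: e\in\{0,1\},\ 0\le k<(n+1)/2\}$ of $K$ such that each set $K_e=\bigcup_kL_{e,k}\setminus\{0\}$ is partitioned into $m$ sets $C_{e,t}$ $(t\in\mathbb Z_m)$ of type $NL_{(n-1)/(2m)}(n)$.*

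*Proof.* Suppose $n$ is an even power of $q$ with $2m\mid q+1$. Take $K=\mathbb F_{n^2}$ with primitive element $\omega$, and put $L_{e,k}=\omega^{2k+e}\mathbb F_n$. Then $K_0$ is the set of nonzero squares and $K_1$ is the set of nonsquares. Each is a union of $m$ cyclotomic classes of index $2m$. By semiprimitive cyclotomy ([1]; also [5, Lemma 2.1]), these classes have nontrivial character values $(n-1)/(2m)$ and $(n-1)/(2m)-n$.

For $m=2$ and $n$ any odd square prime power, the statement is Chen's construction [2] of a spread together with four sets "of type Q". It is stated in exactly this form in [6, §2.2]. ∎

The subgroups $L_{e,k}^\perp$ form a spread of $\widehat K$. Put $K_e^*=\bigcup_kL_{e,k}^\perp\setminus\{0\}$. Computing $\widehat{1_{K_e}}$ by (3) from the two partitions of $K_e$ gives

$$1_{K_e^*}+\sum_t1_{C_{e,t}^*}=1-\delta.$$

So the sets $C_{e,t}^*$ partition $K_{1-e}^*$. Define

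$$A_e=\sum_k\zeta^k1_{L_{e,k}},\qquad B_e=\sum_t\zeta^t1_{C_{e,t}},\qquad M=\begin{pmatrix}A_0&B_1\\B_0&A_1\end{pmatrix},$$

$$A_e^*=\sum_k\zeta^k1_{L_{e,k}^\perp},\qquad B_e^*=\sum_t\zeta^t1_{C_{1-e,t}^*},\qquad M^*=\begin{pmatrix}A_0^*&B_1^*\\B_0^*&A_1^*\end{pmatrix}.$$

Rows and columns are indexed by $0,1$. Since $(n+1)/2\equiv1\pmod m$, the matrix $M(0)$ is the identity. For $z\in K_e$, column $e$ of $M(z)$ consists of monomials and the other column is zero. The same statements hold for $M^*$ and $K_e^*$.

By (3) and $\sum_t\zeta^t=0$, we have $\widehat{A_e}=nA_e^*$ and $\widehat{B_e}=-nB_{1-e}^*$. That is,

$$\widehat M=n\,S(M^*)^{T}S,\qquad S=\mathrm{diag}(1,-1).\tag{4}$$

### 3.2. The product

Write $G=E(u)$ as the product of its $s$ Sylow subgroups. Let $M_i$, $M_i^*$ and $L^{(i)}_{e,k}$ belong to the $i$th factor. Put

$$F(z)=\operatorname{tr}\big(M_1(z_1)\cdots M_s(z_s)\big),\qquad F^*(\chi)=\operatorname{tr}\big(M_s^*(\chi_s)\cdots M_1^*(\chi_1)\big).$$

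By (4), $\widehat F=uF^*$.

Matrices with one column of monomials and one zero column are closed under multiplication. Hence $F(z)$ is a monomial for $z\ne0$, and $F(0)=2$.

Suppose $z\neq0$ has support $I=\{i:z_i\ne0\}$, and $z_i\in L^{(i)}_{e,k_i}$ for all $i\in I$, with the same $e$. Then the trace is the product of the $(e,e)$ entries, so

$$F(z)=\prod_{i\in I}\zeta^{k_i}.\tag{5}$$

The same statements hold for $F^*$ and the dual spreads.

### 3.3. An array with prescribed marginals

Put $\nu=(u_0+1)/2$ and $X=\{0,\dots,\nu-1\}$. Since $\nu\equiv1\pmod m$, we have $\sum_{l\in X}\zeta^l=1$.

For $w\colon X^s\to\mathbb C$ and $I\subseteq\{1,\dots,s\}$, let $w_I\colon X^I\to\mathbb C$ be obtained by summing over the coordinates outside $I$.

**Lemma 2.** *There is an array $w$ with $w_\emptyset=0$ such that, for every nonempty $I$, the value $w_I(\mathbf k)$ is zero if the tuple $\mathbf k$ is constant and is a monomial otherwise.*

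*Proof.* For $s=1$ take $w=0$. Define $\tau$ on $\mathbb Z_\nu$ by $\tau(0)=0$ and $\tau(j)=\zeta^j$ for $1\le j<\nu$. Then $\sum_j\tau(j)=0$. Given $w$ on $X^s$, define an array on $X^{s+1}$ by

$$\tilde w(\mathbf k,l)=w(\mathbf k)\zeta^l+\begin{cases}\tau(l-k)&\text{if }\mathbf k=(k,\dots,k),\\0&\text{otherwise.}\end{cases}$$

Summing over $l$ returns $w$. This settles all marginals that omit the last coordinate.

The marginal on the last coordinate alone is $w_\emptyset\zeta^l+\sum_k\tau(l-k)=0$.

Finally, let $I\subseteq\{1,\dots,s\}$ be nonempty and consider the marginal on $I\cup\{s+1\}$ at $(\mathbf k,l)$. It equals $w_I(\mathbf k)\zeta^l$ if $\mathbf k$ is not constant, and $\tau(l-k)$ if $\mathbf k$ is constantly $k$. Both are as required. ∎

### 3.4. The correction

For $\mathbf k\in X^s$ let $L_{e,\mathbf k}=\prod_iL^{(i)}_{e,k_i}$, a subgroup of order $u$. The $2\nu=u_0+1$ subgroups $U_{e,k}=L_{e,(k,\dots,k)}$ pairwise meet trivially, and so do their annihilators. Put

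$$\Omega=G\setminus\bigcup U_{e,k},\qquad\Omega^*=\widehat G\setminus\bigcup U_{e,k}^\perp.$$

With $w$ from Lemma 2, define

$$W=F+\sum_{e\in\{0,1\}}\ \sum_{\mathbf k\in X^s}\big(w(\mathbf k)-\zeta^{k_1+\dots+k_s}\big)1_{L_{e,\mathbf k}}.$$

Define $W^*$ in the same way from $F^*$ and the subgroups $L_{e,\mathbf k}^\perp$. Then $\widehat W=uW^*$.

We evaluate $W(z)$ in three cases.

* If $z=0$, then $W(z)=2+2(0-1)=0$.
* If $z$ lies in no $L_{e,\mathbf k}$, then $W(z)=F(z)$ is a monomial.
* Let $z\ne0$ have support $I$ and lie in some $L_{e,\mathbf k}$. Then $z$ determines $e$ and $\mathbf k|_I$, and the other coordinates of $\mathbf k$ are arbitrary. The correction at $z$ is therefore $w_I(\mathbf k|_I)-\prod_{i\in I}\zeta^{k_i}$. By (5), $W(z)=w_I(\mathbf k|_I)$. This is zero if $z$ lies in some $U_{e,k}$, and is a monomial otherwise.

Thus $W=\sum_{t\in\mathbb Z_m}\zeta^t1_{D_t}$ for a partition $(D_t)$ of $\Omega$ that is independent of $\zeta$. Likewise $W^*=\sum_t\zeta^t1_{D_t^*}$ for a partition $(D_t^*)$ of $\Omega^*$.

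Now $\sum_t\zeta^t(\widehat{1_{D_t}}-u1_{D_t^*})=0$ for every $m$th root of unity $\zeta\ne1$. So $\widehat{1_{D_t}}-u1_{D_t^*}$ does not depend on $t$. From $1_\Omega=1+u_0\delta-\sum1_{U_{e,k}}$ and its dual analogue,

$$\widehat{1_\Omega}-u1_{\Omega^*}=(u-u_0)(u\delta-1).$$

Therefore

$$\widehat{1_{D_t}}=u1_{D_t^*}+\frac{u-u_0}{m}(u\delta-1).$$

The sets $D_t$ and $U_{e,k}\setminus\{0\}$ partition $G\setminus\{0\}$, and their dual sets are pairwise disjoint. Adding the identities (3) shows that every union of these sets is of Latin square type, with $c$ equal to the sum of the individual values. This proves Theorem A. ∎

## 4. Proof of Theorem B

### 4.1. Dual pairs

We use the usual duality of partial difference sets [4] in the following form. A *pair of type* $(x,y;a,b)$ on $G$ consists of functions

$$f=1_D+a\delta,\qquad f^*=1_{D^*}+b\delta,\qquad\text{with}\quad\widehat f=xf^*.$$

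Here $D\subseteq G\setminus\{0\}$ and $D^*\subseteq\widehat G\setminus\{0\}$. The numbers $x,y$ are integers with $xy=|G|$, and $a,b$ are rational. Put $a'=x+1-a$ and $b'=y+1-b$.

Evaluating the transform and its inverse at $0$ gives $|D|=xb-a$ and $|D^*|=ya-b$. Parseval's identity $y(a^2+|D|)=x(b^2+|D^*|)$ then becomes

$$aa'/x=bb'/y.\tag{6}$$

If $G\ne0$, put $\rho=|D|/(|G|-1)$ and $\rho^*=|D^*|/(|G|-1)$. These lie in $[0,1]$, and

$$\begin{aligned}a&=\rho^*x+\rho,&a'&=(1-\rho^*)x+(1-\rho),\\b&=\rho y+\rho^*,&b'&=(1-\rho)y+(1-\rho^*).\end{aligned}\tag{7}$$

If $x=y=u>0$, then (6) says that $a=b$ or $a+b=u+1$. By (3), these cases correspond to the two types:

$$L_c(u):\ a=b=c,\qquad\qquad NL_c(u):\ a=u-c,\ \ b=c+1.\tag{8}$$

In the second case, the present $D^*$ is the complement of the set in (3).

The next lemma is known (see [4]). We include its short proof.

**Lemma 3.** *A primitive strongly regular graph $\mathrm{Cay}(G,D)$ on a non-$p$-group gives a pair with $x>0$, with $a,b\in\mathbb Z$, and with $a,a'\notin\{0,1\}$. Every prime divisor of $|G|$ divides both $x$ and $y$.*

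*Proof.* If the restricted eigenvalues were irrational, all nontrivial character values of $D$ would generate the same quadratic field. Characters of two different prime orders take values in cyclotomic fields that meet in $\mathbb Q$, so this is impossible.

Write the restricted eigenvalues as integers $-a<x-a$. This defines the pair. The eigenvalues are $-a$ and $a'-1$, so primitivity gives $a,a'\notin\{0,1\}$. Fourier inversion gives

$$yf(z)=b+\sum_{\chi\in D^*}\overline{\chi(z)}.$$

Taking $z\notin D\cup\{0\}$, and then $z\in D$, shows that the rational numbers $b$ and $y=|G|/x$ are integers.

Let $\eta$ be a character of prime order $p$. Then $\widehat f(\chi\eta)\equiv\widehat f(\chi)\pmod p$ for all $\chi$. If $p\nmid x$, it follows that $D^*$ or $D^*\cup\{0\}$ is a union of cosets of $\langle\eta\rangle$. Then $f$ is constant outside $\ker\eta$, so the graph or its complement is disconnected.

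If $p\nmid y$, the dual argument shows that $D$ or $D\cup\{0\}$ is a union of cosets of a subgroup of order $p$. Then $0$ or $-1$ is an eigenvalue. ∎

From now on, $G$ is as in Theorem B and $(f,f^*)$ is the pair of $\Gamma$.

When $3$ divides $|G|$, we may instead use its *flip* $(f-x\delta,\,1-f^*)$. This is a pair of type $(-x,-y;\,a-x,\,1-b)$ with the same set $D$. It has all the properties in Lemma 3 except $x>0$.

Write $x=\prod x_p$ and $y=\prod y_p$ as products of powers of distinct primes. For the flipped pair, put the minus signs in $x_3$ and $y_3$.

### 4.2. Summing over a Sylow subgroup

Let $G=H\times N$, where $N$ is the Sylow $p$-subgroup. Put $x_H=x/x_p$ and $y_H=y/y_p$. For a function $F$ on $G$, define a function on $H$ by

$$(\Lambda_pF)(h)=\frac1{x_p}\sum_{n\in N}F(h,n)-F(h,0).$$

The next lemma is the main step. It refines Ma's theorem that $D\cap H$ is again a partial difference set [4, Theorem 7.1]. Its proof uses the orbit congruence of Leung, Ma and Schmidt [3].

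**Lemma 4.** *If $p\ge5$, then for the pair and for its flip (when allowed) we have*

$$\Lambda_pf=r_p-x_Hr_p^*\,\delta,\tag{9}$$

*where $r_p,r_p^*$ are multiples of $p-1$ with $0\le r_p\le y_p-1$ and $0\le r_p^*\le x_p-1$. Moreover, $D\cap H$ and $D^*\cap\widehat H$ give a pair of type*

$$(x_H,\,y_H;\ a-x_Hr_p^*,\ b-y_Hr_p).$$

*If $p=3$, then (9) holds, with some rational $r_3,r_3^*$, for at least one of the pair and its flip.*

*Proof.* Put $R=f|_H$ and $R^*=f^*|_{\widehat H}$, and define

$$P(h)=\frac1{x_p}\sum_{n\in N}f(h,n),\qquad P^*(\chi)=\frac1{y_p}\sum_{\phi\in\widehat N}f^*(\chi,\phi).$$

Orthogonality of characters gives

$$\widehat P=x_HR^*,\qquad\widehat R=x_HP^*.\tag{10}$$

*Integrality.* By (10) and Fourier inversion, $y_HP$ and $x_HP^*$ take algebraic integer values. Also $x_pP$ and $y_pP^*$ take integer values. By coprimality, $P$ and $P^*$ are integer valued.

*Congruence.* Since $f$ and $\widehat f$ are rational valued, Galois conjugation gives $f^*(\chi^t)=f^*(\chi)$ for every $t$ prime to $|G|$. By inversion, $f(tz)=f(z)$. Choose $t\equiv1\pmod{|H|}$ of multiplicative order $p-1$ modulo $|N|$. All its orbits on $N\setminus\{0\}$ and $\widehat N\setminus\{0\}$ have size $p-1$. Since $x_p\equiv y_p\equiv1\pmod{p-1}$, we obtain

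$$P\equiv R,\qquad P^*\equiv R^*\pmod{p-1}.\tag{11}$$

*Comparison of variances.* For a function $F$ on $H$ or $\widehat H$, put

$$V(F)=\sum_{h,h'\ne0}|F(h)-F(h')|^2.$$

This is $2(|H|-1)$ times the squared distance from $F$ to the span of $1$ and $\delta$. The Fourier transform preserves that span and multiplies squared norms by $|H|$. Hence $V(\widehat F)=|H|V(F)$.

Away from $0$, the function $R$ takes values in $\{0,1\}$, and $P\equiv R\pmod2$. So

$$|P(h)-P(h')|\ge|R(h)-R(h')|\qquad(h,h'\ne0),\tag{12}$$

and likewise for $P^*$ and $R^*$. By (10),

$$x_H^2V(R^*)=|H|V(P)\ \ge\ |H|V(R)=x_H^2V(P^*)\ \ge\ x_H^2V(R^*).$$

Equality therefore holds in every instance of (12).

If $p\ge5$, then (11) now forces $P-R$ to be constant on $H\setminus\{0\}$. If $p=3$, then $P-R$ or $P+R$ is constant there. In that case flipping replaces $P$ by $-P$ on $H\setminus\{0\}$ and leaves $R$ unchanged there. Since $\Lambda_pf=P-R$, this proves (9), with $r_p^*$ defined by the value at $0$.

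Now let $p\ge5$. Transforming (9) gives $P^*-R^*=r_p^*-y_Hr_p\delta$. By (11), $p-1$ divides $r_p$ and $r_p^*$. Away from $0$ we have $0\le P\le y_p$ and $0\le P^*\le x_p$. Thus $-1\le r_p\le y_p$ and $-1\le r_p^*\le x_p$, and divisibility by $p-1$ excludes the endpoints.

Finally, $P-r_p=R-x_Hr_p^*\delta$ has transform $x_H(R^*-y_Hr_p\delta)$. This gives the pair on $H$. ∎

The operators $\Lambda_p$ and $\Lambda_q$ act on different coordinates, so they commute. From (9),

$$\Lambda_q\Lambda_pf=r_p(y_q-1)+\frac{x}{x_px_q}\,r_p^*(x_q-1)\,\delta.\tag{13}$$

### 4.3. Proof of part 1

Assume that $|G|$ has at least three prime divisors. Flip if necessary, so that (9) holds for every $p$.

The function (13) is symmetric in $p$ and $q$. It is defined on a nontrivial group, where $1$ and $\delta$ are linearly independent. Hence

$$\theta=\frac{r_p}{y_p-1},\qquad\theta^*=\frac{r_p^*}{x_p-1}$$

do not depend on $p$. Using a prime $p\ge5$ shows that $\theta,\theta^*\in[0,1]$.

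Put $f_0=f-\theta-\theta^*x\delta$. Then $\Lambda_pf_0=0$ for all $p$, and $\widehat{f_0}=x(f^*-\theta^*-\theta y\delta)$.

For a set $I$ of prime divisors of $|G|$, let $G_I$ be the product of the corresponding Sylow subgroups. Put $x_I=\prod_{p\in I}x_p$ and $y_I=\prod_{p\in I}y_p$. Applying $\Lambda_pf_0=0$ successively for the primes $p\notin I$ gives

$$f_0(h,0)=\frac{x_I}{x}\sum_{n\in G_{I^c}}f_0(h,n)\qquad(h\in G_I).$$

So $f_0|_{G_I}$ has transform $x_I(f^*-\theta^*-\theta y\delta)|_{\widehat{G_I}}$. Adding $\theta+\theta^*x_I\delta$ to $f_0|_{G_I}$ gives a pair on $G_I$ of type $(x_I,y_I;a_I,b_I)$, where

$$a_I=a-\theta^*(x-x_I),\qquad b_I=b-\theta(y-y_I).\tag{14}$$

This includes $I=\emptyset$, where it says $a_\emptyset=b_\emptyset$. By (6), for every $I$,

$$\Phi_I:=a_Ia_I'/x_I=b_Ib_I'/y_I.\tag{15}$$

Fix a prime $\ell$ dividing $|G|$. We show that $x_\ell=y_\ell$. Choose two other prime divisors $p<q$, so that $q\ge5$. Put $I=\{p,q\}$ and $J=\{p,q,\ell\}$.

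Let $w$ stand for one of $a,a',b,b'$. By (14), for every set $T$ of primes we have $w_T=\sigma t_T+\text{const}$, where, respectively,

$$(\sigma,t)=(\theta^*,x),\quad(1-\theta^*,x),\quad(\theta,y),\quad(1-\theta,y).$$

If $\sigma=0$, then $w_J=w_I=w$. This number is nonzero by Lemma 3 and (6).

If $\sigma>0$, then $\sigma(t_q-1)$ is a positive multiple of $q-1$ by Lemma 4. Hence $\sigma t_q>q-1$. Put $\kappa=w_I/(\sigma t_I)$. Direct calculation gives

$$\kappa=1-\frac1{t_q}+\frac{w_{\{p\}}/t_p}{\sigma t_q},\qquad\lambda_w:=\frac{w_J}{t_\ell w_I}=1+\Big(1-\frac1{t_\ell}\Big)\Big(\frac1\kappa-1\Big).$$

We bound $w_{\{p\}}/t_p$ by (7). The bounds show in particular that $\kappa\neq 0$.

* If $\ell\ge5$, then $w_{\{p\}}/t_p\in[-\frac13,\frac43]$. So $\kappa\in[\frac{43}{60},\frac43]$. Since $0<1-1/t_\ell<1$, we get $\lambda_w\in[\frac34,\frac75]$.
* If $\ell=3$, then $p\ge5$ and $q\ge7$. So $w_{\{p\}}/t_p\in[0,\frac65]$ and $\kappa\in[\frac67,\frac65]$. Since $|1-1/t_\ell|\le\frac43$, we get $\lambda_w\in[\frac79,\frac{11}9]$.

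In both cases the interval for $\lambda_w$ contains $1$, and the squared ratio of its endpoints is less than $\ell$. Indeed, $(28/15)^2<5$ and $(11/7)^2<3$.

Let $\epsilon=1$ if $0<\theta<1$, and $\epsilon=0$ otherwise. Define $\epsilon^*$ in the same way from $\theta^*$. By (15), the ratio $\Phi_J/\Phi_I$ equals $x_\ell^{\epsilon^*}$ times one or two factors $\lambda_w$. It also equals $y_\ell^{\epsilon}$ times one or two such factors. Hence

$$1/\ell<x_\ell^{\epsilon^*}/y_\ell^{\epsilon}<\ell.$$

Up to sign, this quotient is an integer power of $\ell$, so it equals $1$. Since $|x_\ell|,|y_\ell|>1$, there are two cases.

If $\epsilon=\epsilon^*=1$, then $x_\ell=y_\ell$.

If $\epsilon=\epsilon^*=0$, then one of $a_T,a_T'$ is a constant $w$ independent of $T$, and $w\notin\{0,1\}$ by Lemma 3. Then $\Phi_T=w-w(w-1)/x_T$ for all $T$, so

$$0\ne\Phi_{\{p\}}-\Phi_\emptyset=x_\ell\big(\Phi_{\{p,\ell\}}-\Phi_{\{\ell\}}\big).$$

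The other expression in (15) gives the same equation with $y_\ell$ in place of $x_\ell$. Again $x_\ell=y_\ell$.

Thus $x=y$. For the unflipped pair this means $x=y=u>0$ with $|G|=u^2$, and (8) proves part 1. ∎

### 4.4. Proof of parts 2 and 3

Let $\Gamma$ have type $L_c(u)$ or $NL_c(u)$. We use the unflipped pair (8), so $x_p=y_p=u_p$.

**Lemma 5.** *Let $p\ge5$ divide $u$, and put $u_H=u/u_p$. In the Latin square case, $r_p^*=r_p$. In the negative Latin square case, $r_p^*=u_p-1-r_p$. The set $D\cap H$ has type $L_{c-u_Hr_p}(u_H)$ or $NL_{c-u_Hr_p}(u_H)$, respectively.*

*Proof.* Let $(u_H,u_H;a_H,b_H)$ be the type given by Lemma 4. By (7), $0\le a_H,b_H\le u_H+1$. In the two cases we have, respectively,

$$a_H-b_H=u_H(r_p-r_p^*),\qquad a_H+b_H-u_H-1=u_H(u_p-1-r_p-r_p^*).$$

The left side has absolute value at most $u_H+1$, and the right side is a multiple of $(p-1)u_H$. So both sides vanish. Now apply (8). ∎

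Assume now that $3\nmid u$. Suppose that $r_p/(u_p-1)$ has the same value $\theta$ for all $p\mid u$. Then $\theta(u_p-1)/(p-1)$ is an integer for every $p$, by Lemma 4. Hence

$$\theta=i/g\quad\text{for some integer }0\le i\le g.\tag{16}$$

**Part 2.** Since $r_p^*=r_p$, the symmetry of (13) gives $r_p(u_q-1)=r_q(u_p-1)$. This holds even when there are only two primes. So (16) applies.

Consider the pair on the Sylow subgroup of order $u_0^2$. Its parameter $a$ equals $d:=c-\theta(u-u_0)$. This follows from (14) if there are at least three primes, and from Lemma 5 if there are two. By (7), $0\le d\le u_0+1$. Every $u_p$ is congruent to $1$ modulo $g$, so $g\mid u-u_0$ and $d$ is an integer. This is (2).

**Part 3.** Suppose first that there are at least three primes. Lemma 5 gives $\theta^*=1-\theta$. The equation $a_\emptyset=b_\emptyset$ from (14) reads

$$u-c-(1-\theta)(u-1)=c+1-\theta(u-1).$$

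So $c=\theta(u-1)$, and (16) applies.

Now let $u=AB$, where $A=p^2<B=q^2$. By Lemma 5, $D$ meets the two Sylow subgroups in sets of types $NL_{c_p}(A)$ and $NL_{c_q}(B)$, where

$$c_p=c-Ar_q,\qquad c_q=c-Br_p.$$

In particular, $0\le c_p\le A-1$. Evaluating (9) for the prime $q$ at $0$ gives

$$\frac{u-c+c_q(B+1)}{B}-(u-c)=r_q-A(B-1-r_q).$$

This simplifies to $c_p+c_q=r_p+r_q$. So $j=c_p-r_p$ satisfies

$$2j=(B-1)r_p-(A-1)r_q.\tag{17}$$

Since $p-1\mid r_p$ and $q-1\mid r_q$, the integer $j$ is a multiple of $(p-1)(q-1)$, which is at least $A-1$. Both $c_p$ and $r_p$ lie in $[0,A-1]$. If $j>0$, then $r_p=0$, and (17) gives $j\le0$. If $j<0$, then $r_p=A-1$, and (17) gives $j\ge0$.

Hence $j=0$. So $r_p/(A-1)=r_q/(B-1)=\theta$ and $c=r_p+Ar_q=\theta(u-1)$. Again (16) applies. This completes the proof of Theorem B. ∎

## 5. Consequences

**Proof of Corollary C.** The non-primitive values $c=0,1,u,u+1$ satisfy (2). So (2) is necessary for every set of type $L_c(u)$.

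(1) If $u_p=q^{2k}$, then $q+1$ divides $(u_p-1)/(p-1)$. So every admissible $m$ divides $g$, and each interval of Theorem A is one of the intervals (2). Since $u\ge u_0(u_0+2)$ and $g\le(u_0-1)/4$, we have $(u-u_0)/g>4u_0$. Thus distinct intervals (2) neither overlap nor touch.

(2) If $g=1$, the values (2) are realized by products of spreads and their complements. If $g=2$, then every $u_p$ is a square, so $m=2$ is admissible and Theorem A realizes (2). The last assertion follows from parts 1 and 3 of Theorem B. Indeed, the only possible primitive negative Latin square type is $NL_{(u-1)/2}(u)=L_{(u+1)/2}(u)$.

(3) Here $g=\gcd_i(p_i+1)$. Part 3 of Theorem B forces $m\mid g$. For odd $m$ this means $2m\mid p_i+1$ for all $i$. Sufficiency is Momihara's theorem [5]. ∎

**A question of Wang.** Let $p\equiv1\pmod4$ be prime, let $s$ be odd, and put $B=p^{2s}$. Wang [9] asked whether $NL_c(3B)$ with $c=(3B+1)/4$ occurs in an abelian group. It does not.

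Lemma 5 gives $c-3r_p\in\{0,1,2\}$. Since $c=1+3(B-1)/4$, this forces $r_p=(B-1)/4$. But $(B-1)/(p-1)\equiv2s\equiv2\pmod4$, so $p-1\nmid r_p$. This contradicts Lemma 4.

**What remains open.** The hypothesis $3\nmid u$ cannot be dropped from parts 2 and 3 of Theorem B, as Polhill's sets in groups of order $9v^4$ show.

For $u=p_1^2\cdots p_s^2$ prime to $6$, Theorem A realizes the intervals (2) in which $i$ is even or $i=g/2$. The other odd values of $i$ are not decided here. In particular, we do not settle Momihara's problem [5] of constructing his block systems when $m>2$ is even, $m\mid q+1$ and $2m\nmid q+1$.
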